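\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lu}{\underline u}
\newcommand{\uu}{\overline u}

\begin{document}
\title[Singular solutions of fractional Hardy equations]{Classification of singular solutions to fractional Hardy equations with general absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
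We study the fractional Hardy equation $\CL^s_\mu u+g(u)=\nu+\ell\delta_0$ with an arbitrary continuous nondecreasing absorption $g$ and a signed measure $\nu$. We determine exactly when a Dirac mass can be added to $\nu$. We then prove that the solutions in the punctured domain which satisfy a one-sided bound, including those with $\ell=\infty$, form a single ordered curve. Above the Hardy threshold, a scalar ODE decides whether there is no solution, one solution or a continuum of solutions with $\ell=\infty$. It also gives a necessary and sufficient condition for the origin to be removable.

\smallskip
\noindent Key words: \textit{Fractional Hardy operator; Absorption; Radon measure; Isolated singularity; Removability.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge2$ and $s\in(0,1)$, and let $K(x)=C_{N,s}|x|^{-N-2s}$ be the kernel of the fractional Laplacian, so that $(-\Delta)^su(x)=\mathrm{p.v.}\int(u(x)-u(y))K(x-y)\,dy$. Put
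\[
\CL=\CL^s_\mu:=(-\Delta)^s+\frac{\mu}{|x|^{2s}},\qquad \mu\ge\mu_0,
\]
where $-\mu_0>0$ is the best constant in the fractional Hardy inequality. This paper concerns the problem
\begin{equation}\label{P}
\CL u+g(u)=\nu+\ell\delta_0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega.
\end{equation}
Throughout, $\Omega\ni0$ is a bounded Lipschitz domain with the uniform exterior ball property, $\nu$ is a signed measure on $\Omega^*=\Omega\setminus\{0\}$, and $g:\R\to\R$ is continuous and nondecreasing with $g(0)=0$.

\subsection{Review of the literature}
For $s=1$ and $\mu=0$, isolated singularities were analysed by Brezis and V\'eron \cite{BV} and V\'eron \cite{Ve} for powers, and by V\'azquez and V\'eron \cite{VV} for more general $g$. Hardy potentials were treated by Guerch and V\'eron \cite{GV} and C\^irstea \cite{Ci}, and with measure data by Chen and V\'eron \cite{CV2}. For the general theory of admissible measures see \cite{BMP,Kl}.

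For $s<1$, the linear theory of $\CL$ is developed in \cite{CW,CGN1}. Problem \eqref{P} was studied by Chen, Gkikas and Nguyen \cite{CGN2}. Their Theorems 1.6 and 1.7 give existence and uniqueness when $\nu\ge0$, $0\le\ell<\infty$ and $g$ satisfies a subcritical integral condition. These theorems do not say whether their solutions exhaust those of the equation in $\Omega^*$, nor what happens for $\ell=\infty$. To our knowledge, these questions have been answered only for $\mu=0$, $\nu=0$ and $g(t)=t^p$, by Chen and V\'eron \cite{CV1}, \cite[Theorem G]{CV3}. In that case the nonnegative solutions are labelled by $\ell\in[0,\infty)$, by $\ell\in[0,\infty]$ or by $\ell=0$, depending on $p$.

\subsection{Framework, notion of solutions and main results}
Let $\tau_-\le\tau_+$ be the exponents in $(-N,2s)$ for which $\CL|x|^{\tau_\pm}=0$ in $\R^N\setminus\{0\}$. They satisfy $\tau_-+\tau_+=2s-N$; see \cite{CW}. Put $a=-\tau_-$. The two radial solutions of $\CL u=0$ are
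\[
\Gamma(x)=|x|^{\tau_+},\qquad
\Phi(x)=\begin{cases}|x|^{-a}&\text{if }\mu>\mu_0,\\ |x|^{-a}\ln(1/|x|)&\text{if }\mu=\mu_0.\end{cases}
\]
We use the exponents
\[
p_0=1+\frac{2s}N,\qquad p_1=1+\frac{2s}a=\frac{N+\tau_+}{-\tau_-},\qquad \theta=\frac1{p_0},\qquad\kappa=p_1-p_0>0 .
\]
Let $\mathfrak M$ be the space of Radon measures $\sigma$ on $\Omega^*$ with $\int\Gamma\,d|\sigma|<\infty$. We always assume $\nu\in\mathfrak M$. Let $\G[\sigma]$ be the weak solution of the linear problem with datum $\sigma\in\mathfrak M$, and let $\Phi^\Omega$ be the fundamental solution in $\Omega$; see Subsection \ref{lin}. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{definition}
A \emph{weak solution} of \eqref{P} is a function $u$ such that $g(u)\Gamma\in L^1(\Omega)$ and $u=\G[\nu-g(u)]+\ell\Phi^\Omega$.

A \emph{solution in $\Omega^*$} is a function $u\in L^1(\Omega;d^{-2s})$, extended by zero, such that $g(u)\in L^1_\loc(\Omega^*)$ and $\CL u+g(u)=\nu$ in $\mathcal D'(\Omega^*)$.

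The \emph{charge} of a function $u$ is $\ell(u)=\lim_{r\to0}\int_{B_r}u\big/\int_{B_r}\Phi$, when this limit exists.
\end{definition}

The first notion is a restatement of \cite[Definition 1.2]{CGN2}. In the second, the weight expresses the Dirichlet condition on $\partial\Omega$, and only integrability is required at the origin. By Proposition \ref{riesz}, a weak solution of \eqref{P} is a solution in $\Omega^*$ with charge $\ell$.

We begin with finite $\ell$.

\begin{theorem}\label{T1}
Let $\mu\ge\mu_0$ and $\ell\in\R\setminus\{0\}$. Problem \eqref{P} has a weak solution if and only if it has one for $\ell=0$ and $\int_{B_{1/2}}|g(\ell\Phi)|\Gamma\,dx<\infty$. Weak solutions are unique.
\end{theorem}

For $\ell>0$, the substitution $t=\ell\Phi$ turns the integral condition into
\begin{equation}\label{J}
\int_2^\infty\frac{g(t)}{t^{1+p_1}}\,dt<\infty\ \text{ if }\mu>\mu_0,\qquad
\int_2^\infty\frac{g(t)(\ln t)^{p_1}}{t^{1+p_1}}\,dt<\infty\ \text{ if }\mu=\mu_0 .
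\end{equation}
By \cite[Theorem 1.3]{CGN2}, the problem with $\ell=0$ is solvable for every $\nu\in\mathfrak M$ when $\int_1^\infty(g(t)-g(-t))t^{-1-\frac N{N-2s}}dt<\infty$. Hence \cite[Theorems 1.6 and 1.7]{CGN2} hold without their sign restrictions.

\emph{In the next three theorems we assume that \eqref{P} has a weak solution $u_0$ for $\ell=0$.} Let $\CS$ be the set of solutions $u$ in $\Omega^*$ with $\ell(u^-)=0$. If $\nu\ge0$, this is exactly the set of nonnegative solutions. The main result gives existence and uniqueness in all of $\CS$, with no further assumption on $g$.

\begin{theorem}\label{T2}
Let $\mu\ge\mu_0$.

(i) The set $\CS$ is totally ordered, with least element $u_0$. The map $u\mapsto\int_\Omega(u-u_0)\,dx$ is a bijection from $\CS$ onto a closed interval.

(ii) Every $u\in\CS$ has a charge $\ell(u)\in[0,\infty]$. If it is finite, $u$ is the weak solution of \eqref{P} with $\ell=\ell(u)$.

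(iii) If $\CS'$ corresponds to another pair $(\Omega',\nu')$, there is an increasing bijection $u\mapsto u'$ from $\CS$ onto $\CS'$ with $\ell(|u-u'|)=0$.

(iv) The interval in (i) is bounded if and only if
\begin{equation}\label{KO}
\int_{t_0}^\infty g(t)^{-\theta}\,dt<\infty\quad\text{for some }t_0>0.
\end{equation}
\end{theorem}

The proof rests on Proposition \ref{CP}(ii), which turns domination in the mean near the origin into domination everywhere. Its mechanism comes from the nonlocal boundary Harnack principle \cite{BKK,RS}. We combine it with the sliding method \cite{BN}, applied to dilations. Dilations produce sub- and supersolutions for every monotone $g$, so no convexity or doubling is needed. Condition \eqref{KO} is of Keller--Osserman type; compare \cite{Ab} for boundary blow-up.

It remains to describe $\CS_\infty=\{u\in\CS:\ell(u)=\infty\}$. Consider the positive solutions of
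\begin{equation}\label{ODE}
t\zeta'=\kappa\,\zeta\Big(1+\frac{\gamma(t)}{\zeta}\Big)^{-\theta}\ \text{ for } t>0,\qquad\gamma(t):=\frac{g(t)}{t^{p_0}} .
\end{equation}
Let $\CZ$ be the set of those with $\zeta(t)\to\infty$ and $t^{-\kappa}\zeta(t)\to0$ as $t\to\infty$.

\begin{theorem}\label{T3}
Let $\mu>\mu_0$.

(i) The sets $\CS_\infty$ and $\CZ$ have the same cardinality, which is $0$, $1$ or that of the continuum.

(ii) We have $\CS\ne\{u_0\}$ if and only if there is an unbounded locally Lipschitz function $H:[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{crit}
0\le tH'(t)\le H(t)\qquad\text{and}\qquad\int_1^\infty g(t)\,\frac{H'(t)^{1+p_0}}{H(t)^{1+p_1}}\,dt<\infty .
\end{equation}

(iii) There are convex functions $g$ satisfying \eqref{J}, and others violating \eqref{J}, for which $\CS_\infty$ is a continuum.
\end{theorem}

The choice $H(t)=t$ in \eqref{crit} gives \eqref{J}. By (iii), the charge does not classify the solutions in general, and for $\mu\ge0$ it fails to do so even under the hypotheses of \cite{CGN2}. It does classify them when $g$ grows regularly.

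\begin{theorem}\label{T4}
Let $\mu\ge\mu_0$. Assume that one of the following holds for all large $t$ and all $\lambda\ge1$:
\begin{itemize}
\item[(a)] $g(\lambda t)\le C\lambda^qg(t)$, with $0\le q<p_1$;
\item[(b)] $\mu>\mu_0$ and $g(\lambda t)\ge c\lambda^qg(t)>0$, with $q>p_0$;
\item[(c)] $g(t)\ge ct^{p_1}$.
\end{itemize}
Then $u\mapsto\ell(u)$ is injective on $\CS$. Its range is $\{0\}$ if \eqref{J} fails. If \eqref{J} holds, the range is $[0,\infty]$ when \eqref{KO} holds and $[0,\infty)$ otherwise.

If $g(t)=|t|^{p-1}t$ with $p_0<p<p_1$, the solution of infinite charge satisfies $\big|u-c_p|x|^{-\frac{2s}{p-1}}\big|\le\G[|\nu|]+C\Gamma$, where $c_p=c_p(N,s,\mu)>0$.
\end{theorem}

This covers all powers for all $\mu\ge\mu_0$. Since $p_0<p_1$, it also covers all regularly varying $g$ when $\mu>\mu_0$. We do not obtain an analogue of Theorem \ref{T3} for $\mu=\mu_0$.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 contains the linear tools. Section 3 constructs and orders the solutions, and proves Theorem \ref{T1} and Theorem \ref{T2}(i)--(iii). Section 4 treats infinite charge and completes the proofs.

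\medskip
\noindent\textbf{Notation.} We write $D^*=D\setminus\{0\}$ and $w^\lambda(x)=w(\lambda x)$, and we regard radial functions as functions of $r=|x|$. The letters $c,C$ denote positive constants, and $f\asymp h$ means $ch\le f\le Ch$. Inequalities between functions hold a.e., and differential inequalities hold in distributions. For a bounded open set $D\ni0$, let $\X(D)=L^1(D;\operatorname{dist}(\cdot,\partial D)^{-2s})$, with functions extended by zero.

\section{Preliminary}

\subsection{The linear problem}\label{lin}
We use the following facts from \cite[Sections 1.2, 4 and 5]{CGN1} and \cite[Theorem 4.14]{CW}.
\begin{itemize}
\item[(G1)] The map $\G:\mathfrak M\to L^1(\Omega)$ is linear, bounded and order preserving, and $\CL\G[\sigma]=\sigma$ in $\Omega^*$.
\item[(G2)] If $f\in L^\infty(\Omega)$, then $\G[f]\in C(\Omega^*)$ and $|\G[f]|\le C\|f\|_\infty d^s\Gamma$.
\item[(G3)] If $\varphi\in C_c^\infty(\Omega^*)$, then $\G[\varphi]/\Gamma$ is an admissible test function, so that $\int\varphi\,\G[\sigma]\,dx=\int\G[\varphi]\,d\sigma$.
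\item[(G4)] The function $\Phi^\Omega\in W^{s,2}_\loc(\R^N\setminus\{0\})$ is nonnegative, vanishes outside $\Omega$ and solves $\CL\Phi^\Omega=0$ in $\Omega^*$. Moreover $\Phi^\Omega/\Phi\to1$ at $0$.
\end{itemize}
By boundary regularity \cite{RS0}, $\Phi^\Omega\le Cd^s$ away from $0$. In particular $\Phi^\Omega\in\X(\Omega)$.

Size at the origin is measured by
\[
S_r(w)=r^{2s}\int_{\R^N}\frac{w(x)}{(r+|x|)^{N+2s}}\,dx .
\]
All functions to which we apply $\CL$ or $S_r$ satisfy $S_1(|w|)<\infty$. For $w\ge0$,
\begin{equation}\label{S}
S_r(w^\lambda)=S_{\lambda r}(w),\qquad r\mapsto r^NS_r(w)\ \text{ is nondecreasing}.
\end{equation}
If $w$ is also radial and nonincreasing, then $S_r(w)\asymp r^{-N}\int_{B_r}w$. We call $w$ \emph{negligible} if $S_r(|w|)=o(\Phi(r))$ as $r\to0$. By dyadic summation, this is equivalent to $\ell(|w|)=0$. The function $\Gamma$ is negligible, whereas $S_r(\Phi^\Omega)\asymp\Phi(r)$ for small $r$.

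Let $I_\delta\ge0$ be the fundamental solution of $(-\Delta)^s$ multiplied by a radial cut-off that is supported in $B_\delta$ and equals $1$ near $0$. Then $(-\Delta)^sI_\delta=\delta_0-J_\delta$, where $J_\delta$ is smooth and, together with its derivatives, is $O(|x|^{-N-2s})$ at infinity. If $(-\Delta)^sw$ is a measure in an open set, then at distance greater than $\delta$ from the complement of that set,
\begin{equation}\label{loc}
w=J_\delta*w+I_\delta*(-\Delta)^sw .
\end{equation}

\begin{lemma}\label{kato}
If $\CL w\le f\in L^1_\loc(O)$ in an open set $O\not\ni0$, then
\[
\CL w^+\le\1_{\{w>0\}}\big(f-C_{N,s}|x|^{-2s}S_{|x|}(w^-)\big)\quad\text{in }O.
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
Move the potential term into $f$ and mollify. Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $j'\le1$. Then $j(b)-j(b')\le j'(b)\big(b-b'-(b')^-\big)$ for all real $b,b'$. Since $|x-y|\le|x|+|y|$, we obtain
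\[
(-\Delta)^sj(w_\e)\le j'(w_\e)\big(f_\e-C_{N,s}|x|^{-2s}S_{|x|}(w_\e^-)\big).
\]
Let $\e\to0$, and then let $j'\to\1_{(0,\infty)}$.
\end{proof}

\begin{lemma}\label{green}
Let $w\in\X(D)$ satisfy $\CL w=\sigma_1-\sigma_2$ in $D^*$, where $\sigma_1,\sigma_2\ge0$ are Radon measures. Let $0\le\psi\in C^\infty(\R^N)$ vanish near $0$, with $S_1(\psi)<\infty$ and $\int\psi\,d\sigma_1<\infty$. Then
\begin{equation}\label{flux}
-\int w\,\CL\psi\,dx=\int w\,K*(\psi\1_{D^c})\,dx+\int\psi\,d(\sigma_2-\sigma_1).
\end{equation}
In particular, if $w\ge0$ and $\sigma_1=0$, then $\CL w\le-\sigma_2$ in $\R^N\setminus\{0\}$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $d_D=\operatorname{dist}(\cdot,\partial D)$. Take cut-offs $\eta_\e\in C_c^\infty(D)$ equal to $1$ on $\{d_D>\e\}$, with $|\nabla^i\eta_\e|\le Cd_D^{-i}$ for $i\le2$. Splitting the integral at $|x-y|=d_D(x)/2$ gives $|\CL(\psi\eta_\e)|\le Cd_D^{-2s}$ in $D$. Also $\CL(\psi\eta_\e)\to\CL\psi+K*(\psi\1_{D^c})$ pointwise in $D$. Test the equation with $\psi\eta_\e$. Fatou's lemma gives $\int\psi\,d\sigma_2<\infty$, and dominated convergence then gives \eqref{flux}.
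\end{proof}

\begin{lemma}\label{test}
There are smooth functions $\psi_r\ge0$, $r>0$, which increase as $r$ decreases, such that $\psi_r=0$ in $B_r$, $\psi_r\ge c\Gamma$ outside $B_{2r}$, and
\[
-\CL\psi_r\asymp r^{a+2s}(r+|x|)^{-N-2s}.
\]
As $r\to0$, the functions $\psi_r/(r^a\Phi(r))$ tend to $\Gamma$ and are bounded by $C\Gamma\ln(e+|x|)$. If $\mu>\mu_0$, then $\psi_r\le\Gamma$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
The radial function $\xi=\Phi/\Gamma$ is decreasing. Put $b=(\xi(1)+\xi(2))/2$. Let $\Theta$ be smooth and convex, and equal to $(b-t)^+$ for $t\notin(\xi(2),\xi(1))$. Set $\psi=\Gamma\,\Theta(\xi)$.

For $x\ne0$, the tangent line of $\Theta$ at $\xi(x)$ gives a linear combination $\Pi_x$ of $\Gamma$ and $\Phi$ which touches $\psi$ from below at $x$. Hence
\[
-\CL\psi(x)=\int K(x-y)(\psi-\Pi_x)(y)\,dy>0 .
\]
This function is continuous, and it equals $K*\psi$ near $0$. For $|x|>2$, the function $\psi-\Pi_x$ is independent of $x$, integrable and supported in $\overline B_2$. Thus $-\CL\psi\asymp(1+|x|)^{-N-2s}$. Take $\psi_r(x)=\Gamma(x)\Theta(\xi(x/r))$, divided by $b$ if $\mu>\mu_0$.
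\end{proof}

\subsection{Comparison at the origin}
Let $k\ge0$. We write $w\in\K(D,k)$ if $w^+\in\X(D)$ and
\[
\CL w\le f-kK\ \text{ in }D^*,\qquad\text{where } f\in L^1_\loc(D^*)\text{ and }f\le0\text{ on }\{w>0\}.
\]
In particular $w\le0$ outside $D$. The typical example is a subsolution minus a supersolution.

\begin{proposition}\label{CP}
There are positive constants $C$ and $\e_0$, depending only on $N,s,\mu$, such that every $w\in\K(D,k)$ satisfies
\begin{equation}\label{sup}
w^+\le CS_r(w^+)\quad\text{on }B_r\setminus B_{r/2},\quad r>0,
\end{equation}
and such that $w\le0$ in each of the following cases:

(i) $\liminf_{r\to0}S_r(w^+)/\Phi(r)=0$;

(ii) $w\le X-Y$, where $X,Y\ge0$ and $S_r(X)\le\e_0\big(S_r(Y)+kr^{-N}\big)$ along a sequence $r\to0$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
Put $z=w^+$. By Lemmas \ref{kato} and \ref{green},
\begin{equation}\label{z}
\CL z\le-\1_{\{z>0\}}\big(C_{N,s}|x|^{-2s}S_{|x|}(w^-)+kK\big)\quad\text{in }\R^N\setminus\{0\}.
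\end{equation}
For \eqref{sup}, scale to $r=1$. Then $(-\Delta)^sz\le Cz$ for $|x|>1/4$, so \eqref{loc} gives $z\le CS_1(z)+CI_\delta*z$ for $1/4+\delta<|x|<2$. Iterate this $n$ times, with $2sn>N$ and $\delta=1/(8n)$. The $n$-fold convolution of $I_\delta$ is bounded, and \eqref{sup} follows.

(i) By \eqref{flux} and Lemma \ref{test}, $\int z\,K*(\psi_r\1_{D^c})\le Cr^aS_r(z)$. Divide by $r^a\Phi(r)$ and apply Fatou's lemma. We get $\int z\,K*(\Gamma\1_{D^c})=0$, so $z=0$.

(ii) It suffices to show that the hypothesis at one radius $r$ gives $z=0$ outside $B_r$. Scale to $r=1$ and put $b=S_1(w^-)+k$. Since $z\le X$ and $w^-\ge Y-X$, we have $S_1(z)\le2\e_0b$ if $\e_0\le1/2$.

Take $0\le\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{7/8}$. With $C$ as in \eqref{sup}, the function $\tilde z=z\1_{\{|x|>1/2\}}-CS_1(z)\eta$ is nonpositive in $B_{7/8}$. By \eqref{z}, for $|x|>3/4$,
\[
\CL\tilde z=\CL z+K*(z\1_{B_{1/2}})-CS_1(z)\CL\eta\le\big(C'S_1(z)-cb\1_{\{z>0\}}\big)|x|^{-N-2s}.
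\]
For small $\e_0$, the right side is nonpositive on $\{\tilde z>0\}$. Lemma \ref{kato} gives $\CL\tilde z^+\le0$ in $\{|x|>3/4\}$, a set in which $\tilde z^+$ has compact support. Test with $\chi\Gamma$, where $\chi$ is a cut-off in this set equal to $1$ near the support. On the support, $\CL(\chi\Gamma)=K*((1-\chi)\Gamma)>0$. Hence $\tilde z^+=0$.
\end{proof}

An integrable function $X$ satisfies $S_r(X)=o(r^{-N})$. Taking $X=w^+$ and $Y=0$ in (ii) gives
\begin{equation}\label{atom}
w\in\K(D,k)\text{ with }k>0\quad\Longrightarrow\quad w\le0 .
\end{equation}

\begin{proposition}\label{riesz}
(i) If $\sigma\in\mathfrak M$, then $\G[\sigma]$ belongs to $\X(\Omega)$ and is negligible.

(ii) Let $0\le w\in\X(\Omega)$ and $\CL w=-f$ in $\Omega^*$, where $0\le f\in L^1_\loc(\Omega^*)$. If $\int f\Gamma=\infty$, then $S_r(w)/\Phi(r)\to\infty$. Otherwise $w=\ell\Phi^\Omega-\G[f]$ for some $\ell\ge0$.
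\end{proposition}
\begin{proof}[\textbf{Proof}]
(i) We may assume $\sigma\ge0$. In $\Omega^*$ we have $\CL(\Gamma\1_\Omega)=E$, where $E=K*(\Gamma\1_{\Omega^c})\asymp d^{-2s}$. If $\varphi\in C_c^\infty(\Omega^*)$ and $0\le\varphi\le E$, then (G2) and Proposition \ref{CP}(i) give $\G[\varphi]\le\Gamma$. By (G3), $\int E\,\G[\sigma]\le\int\Gamma\,d\sigma$, so $\G[\sigma]\in\X(\Omega)$. Now \eqref{flux} and Lemma \ref{test} yield
\[
c\limsup_{r\to0}\frac{S_r(\G[\sigma])}{\Phi(r)}\le\int E\,\G[\sigma]\,dx-\int\Gamma\,d\sigma\le0 .
\]

(ii) The first assertion follows from $\int f\psi_r\le Cr^aS_r(w)$ and Fatou's lemma. If $\int f\Gamma<\infty$, let $\ell$ be the largest number such that $v=w+\G[f]-\ell\Phi^\Omega\ge0$. Then $\CL v=0$ in $\Omega^*$. If $v$ were not negligible, Proposition \ref{CP}(ii) would give $\e\Phi^\Omega\le v$ for some $\e>0$, contradicting the choice of $\ell$. Hence $v$ is negligible, and $v=0$ by Proposition \ref{CP}(i).
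\end{proof}

Put $P=\G[|\nu|]$. Propositions \ref{CP}(i) and \ref{riesz}(i) show that weak solutions are unique, that $|u_0|\le P$, and that $u_0\ge0$ when $\nu\ge0$. They also show that a solution $u$ in $\Omega^*$ belongs to $\CS$ if and only if $u\ge u_0$.

\section{The semilinear problem in the punctured domain}

\subsection{Solutions with prescribed mass}
Let $u_*$ be a weak solution of \eqref{P} for some $\ell$. Put
\[
h(x,t)=g(u_*(x)+t^+)-g(u_*(x)),\qquad h_n=\min\{h,n\}.
\]
By (G2) and \eqref{loc}, the map $\G:L^\infty\to L^1$ is compact. For $l\ge0$, Schauder's theorem therefore gives a solution $w_{n,l}$ of
\[
w+\G[h_n(\cdot,w)]=l\Phi^\Omega .
\]
By Proposition \ref{CP}(i), it is unique, nonnegative and nondecreasing in $l$. It follows that $w_{n,l'}-w_{n,l}\le(l'-l)\Phi^\Omega$ for $l'\ge l$. Also $w_{n,l}\ge l\Phi^\Omega-n\G[1]$. Thus $\|w_{n,l}\|_1$ takes every value in $[0,\infty)$ as $l$ varies.

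\begin{lemma}\label{comp}
Let $w_n=w_{n,l_n}$ and $\|w_n\|_1\to A<\infty$. A subsequence converges a.e., and in $L^1(\Omega\setminus B_r)$ for all $r>0$, to some $w\in\X(\Omega)$. Moreover $h(\cdot,w)\in L^1_\loc(\Omega^*)$ and
\[
\CL w+h(\cdot,w)=mK\ \text{ in }\Omega^*,\qquad m=A-\|w\|_1 .
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
By \eqref{sup}, the $w_n$ are uniformly bounded away from $0$. By \eqref{flux}, they are bounded in $\X(\Omega)$, and $f_n=h_n(\cdot,w_n)$ is bounded in $L^1_\loc(\Omega^*)$. Compactness follows from \eqref{loc}, and $w\in\X(\Omega)$ by Fatou's lemma.

Fix a compact set $E\subset\Omega^*$ and a small $\delta$. Identity \eqref{loc} for $w_n$ gives $I_\delta*f_n\le C$ on the $\delta$-neighbourhood of $E$. This bound holds everywhere there, because $I_\delta*f_n$ is continuous. Identity \eqref{loc} for $u_*$ gives $|u_*|\le C+I_\delta*|(-\Delta)^su_*|$ on $E$. By Fubini's theorem, $\int_E|u_*|f_n\le C$.

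Hence the integral of $f_n$ over $E\cap\{|u_*|>T\}$ is at most $C/T$. On the rest of $E$ we have $f_n\le g(T+C)-g(-T)$. So $(f_n)$ is equi-integrable on $E$, and $f_n\to h(\cdot,w)$ in $L^1(E)$. Finally, $w_n\rightharpoonup w+m\delta_0$, and $\CL\varphi(0)=-\int K\varphi$ for $\varphi\in C_c^\infty(\Omega^*)$. This gives the equation.
\end{proof}

\begin{proposition}\label{fam}
There are $u_A\in\X(\Omega)$ and $m_A\ge0$, both nondecreasing in $A\ge0$, such that $u_A\ge u_0$, $g(u_A)\in L^1_\loc(\Omega^*)$ and
\[
\CL u_A+g(u_A)=\nu+m_AK\ \text{ in }\Omega^*,\qquad\|u_A-u_0\|_1+m_A=A .
\]
In particular $A\mapsto(u_A,m_A)$ is continuous with values in $L^1\times\R$. If $\Omega=B_R$ and $\nu=0$, then $u_A$ is radial and nonincreasing in $|x|$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
Take $u_*=u_0$, and let $w_n^A$ be the function $w_{n,l}$ of norm $A$. These functions increase with $A$, so $\|w_n^{A'}-w_n^A\|_1=|A'-A|$. A subsequence that converges as in Lemma \ref{comp} for all rational $A$ therefore converges in $L^1(\Omega\setminus B_r)$ for all $A$. Define $u_A-u_0$ as the limit. Since $\|u_{A'}-u_A\|_1\le|A'-A|$, the defect $m_A$ is nondecreasing.

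In the ball with $\nu=0$, the function $w=w_{n,l}$ is radial by uniqueness. For $\lambda<1$, the function $w-w^\lambda$ belongs to $\K(B_R,0)$ and has negligible positive part. Hence $w\le w^\lambda$.
\end{proof}

Fix $B=B_R\Subset\Omega$. From now on, $(V_A,k_A)$ denotes the family of Proposition \ref{fam} for the domain $B$ and the measure $0$. If $k_A=0$, then $\CL V_A^\lambda+\lambda^{2s}g(V_A^\lambda)=0$ in $B_{R/\lambda}^*$. So $V_A^\lambda$ is a supersolution for $\lambda\le1$ and a subsolution for $\lambda\ge1$.

\subsection{Comparison with radial solutions}

\begin{proposition}\label{rig}
Let $\lu\le\uu$ in $\R^N$, with $\uu\ge0$, and with $\lu\le0$ outside $B_{R/2}$. Assume that $\CL\lu+f_1\le0\le\CL\uu+f_2$ in $B^*$, where $f_i\in L^1_\loc(B^*)$, $f_1\ge g(\lu)$ and $f_2\le g(\uu)$. Then $\lu\le V_A\le\uu$ for some $A$ with $k_A=0$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
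Let $A$ be the largest number such that $k_A=0$ and $V_A\le\uu$. By continuity, it suffices to prove $\lu\le V_{A'}$ for $A'>A$. If $k_{A'}>0$, this follows from \eqref{atom}. Otherwise put $V=V_{A'}$, so that $V\not\le\uu$, and suppose that $\lu\not\le V$. Note that $\lu-V^\lambda\in\K(B,0)$ for $\lambda\le1$, and $V^\lambda-\uu\in\K(B_{R/\lambda},0)$ for $\lambda\ge1$.

\smallskip
\noindent\textbf{Step 1.} Put $\sigma(r)=S_r(V)$. Since both comparisons fail, Proposition \ref{CP}(ii) gives $S_r(\uu)\asymp\sigma(r)$ for small $r$. Since $V\ne0$, Proposition \ref{CP}(i) gives $\sigma(r)\ge cr^{-a}$ for small $r$. Consequently, for each $\lambda\in(0,1)$,
\begin{equation}\label{grow}
\sigma(\lambda r)\ge\lambda^{-a/2}\sigma(r)\quad\text{along a sequence }r\to0 .
\end{equation}
Take $\lambda$ small. Apply Proposition \ref{CP}(ii) with $(X,Y)=(\uu,V^\lambda)$ at these radii $r$, and with $(X,Y)=(V^{1/\lambda},\uu)$ at the radii $\lambda r$. We obtain $\lu\le V^\lambda$ and $V^{1/\lambda}\le\uu$.

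\smallskip
\noindent\textbf{Step 2.} Let $\alpha\le1$ be the largest number with $\lu\le V^\alpha$, and let $\beta\ge1$ be the smallest number with $V^\beta\le\uu$. Then $\alpha<1<\beta$. The functions $Y_1=V^\alpha-\lu$ and $Y_2=\uu-V^\beta$ are nonnegative, and $Y_1+Y_2\ge V^\alpha-V^\beta$. By \eqref{grow} with $\lambda=\alpha/\beta$, there are $c>0$ and $i\in\{1,2\}$ such that $S_r(Y_i)\ge c\,\sigma(\alpha r)$ along a sequence $r\to0$.

If $i=1$, take $\lambda\in(\alpha,1)$ and write $\lu-V^\lambda=X-Y_1$, where $X=V^\alpha-V^\lambda\ge0$. By \eqref{S},
\begin{equation}\label{cont}
S_r(X)\le\big(1-(\alpha/\lambda)^N\big)\sigma(\alpha r).
\end{equation}
For $\lambda$ close to $\alpha$, Proposition \ref{CP}(ii) gives $\lu\le V^\lambda$. This contradicts the choice of $\alpha$.

If $i=2$, take $\lambda\in(1,\beta)$ and write $V^\lambda-\uu=X-Y_2$, where $X=V^\lambda-V^\beta\ge0$. Now $S_r(X)\le(1-(\lambda/\beta)^N)\sigma(\alpha r)$. For $\lambda$ close to $\beta$ we get $V^\lambda\le\uu$, which contradicts the choice of $\beta$.
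\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}(i)--(iii)}]
(i) Let $u\in\CS$. By \eqref{sup}, $u-u_0\le C_u\Gamma$ outside $B_{R/2}$, where $C_u=C\|u-u_0\|_1$. Apply Proposition \ref{rig} to $\lu=u-P-C_u\Gamma$ and $\uu=u+P$, with $f_1=f_2=g(u)$. We obtain an element $V[u]$ of $\mathcal V=\{V_A:k_A=0\}$ such that
\begin{equation}\label{trans}
u-P-C_u\Gamma\le V[u]\le u+P .
\end{equation}
By Proposition \ref{CP}(i), $V[u]$ is the only element of $\mathcal V$ whose difference from $u$ is negligible. The same proposition shows that $u\le u'$ if and only if $V[u]\le V[u']$. Since $\mathcal V$ is totally ordered, so is $\CS$.

Let $A=\|u-u_0\|_1$. If $m_A>0$, then \eqref{atom} gives $u\le u_A$, hence $A\le A-m_A$, which is absurd. So $u_A\in\CS$. The solutions $u$ and $u_A$ are ordered and have the same integral, so they coincide. Thus $\CS=\{u_A:m_A=0\}$, which proves (i).

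(ii) Apply Proposition \ref{riesz}(ii) to $w=u-u_0$. Either $u$ is a weak solution for some $\ell\ge0$, or $S_r(w)/\Phi(r)\to\infty$. In the second case the same limit holds for the nonincreasing function $V[u]$. Hence $\ell(u)=\ell(V[u])=\infty$.

(iii) The same ball $B$ can be used for both domains, so it suffices to show that $u\mapsto V[u]$ maps onto $\mathcal V$. Given $V\in\mathcal V$, consider the interval $I=\{A:m_A=0,\ V[u_A]\le V\}$, which contains $0$. Choose $\lambda<1$ with $\Omega\subset B_{R/\lambda}$. For $A\in I$, Proposition \ref{CP}(i) gives $u_A\le P+V^\lambda$, so $I$ is bounded.

Let $A=\sup I$. By continuity, $m_A=0$ and $u_A\le V+P+C\Gamma$. For $A'>A$ we have $V\le u_{A'}+P$. This follows from \eqref{atom} if $m_{A'}>0$, and from \eqref{trans} otherwise. Letting $A'\downarrow A$, we see that $u_A-V$ is negligible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
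Uniqueness was noted at the end of Section 2. The substitution $(u,\nu,g(t))\mapsto(-u,-\nu,-g(-t))$ allows us to choose the sign of $\ell$ in each step.

\smallskip
\noindent\textbf{Step 1.} Let $\ell>0$, and assume that $u_0$ exists and \eqref{J} holds. For the domain $B$ and the measure $0$,
\[
\ell\Phi^B-\G_B[g(\ell\Phi^B)]\le w_{n,\ell}\le\ell\Phi^B .
\]
Lemma \ref{comp} gives a limit with $m=0$ and charge $\ell$. By Theorem \ref{T2}(ii) and (iii), problem \eqref{P} has a weak solution.

\smallskip
\noindent\textbf{Step 2.} Let $u$ be a weak solution with $\ell>0$. Since $u-\ell\Phi^\Omega$ is negligible, $u\ge\ell\Phi/2$ on at least half of each small dyadic annulus. As $g(u)\Gamma$ is integrable, so is $g(c\Phi)\Gamma$ near $0$, for some $c>0$. This is \eqref{J}.

\smallskip
\noindent\textbf{Step 3.} Let $u_*$ be a weak solution with $\ell=-l<0$, and form $w_{n,l}$ from it. The function $z=-u_*-w_{n,l}-P$ is negligible, and
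\[
\CL z\le g(u_*)+h_n(\cdot,w_{n,l})\le g(u_*+w_{n,l}).
\]
So $z\in\K(\Omega,0)$, and $z\le0$. Thus $-P\le u_*+w_{n,l}\le u_*+l\Phi^\Omega$, where both bounds are negligible. The limit $w$ from Lemma \ref{comp} has $m=0$, and $u_*+w$ is negligible. By Proposition \ref{riesz}(ii), $w=l\Phi^\Omega-\G[h(\cdot,w)]$. Hence $u_*+w$ is a weak solution for $\ell=0$.
\end{proof}

\section{Solutions with infinite charge}

By Section 3, it is enough to study the family $V_A$.

\subsection{Estimates on level sets}
In this subsection and in Lemma \ref{shadow}, constants depend only on $N,s,\mu,R$. Fix $A>0$ and write $V=V_A$ and $k=k_A$. By \eqref{loc}, $V$ is continuous in $B^*$. Put
\[
M(r)=k+\int_{B_r}V,\qquad Q(t)=k+\int_B(V-t)^+,\qquad Z=Z_A=Q^{-2s/N},\qquad y=\frac{\gamma}{Z}.
\]
Then $k=0$ if and only if $Z(t)\to\infty$. Moreover,
\begin{equation}\label{leg}
M(r)\le Q(t)+t|B_r|,\quad\text{with equality if }t=V(r).
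\end{equation}

\begin{lemma}\label{level}
Let $C_0$ be a sufficiently large constant and $t_A=C_0A$. Then $Q(t_A)\asymp A$ and
\begin{equation}\label{Z}
tZ'/Z\asymp(1+y)^{-\theta}\quad\text{for a.e. }t\ge t_A .
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $f=g(V)$ in $B$ and $f=K*V+kK$ outside $B$. Apply \eqref{flux} with $\psi_r$, and add $-k\CL\psi_r(0)=k\int K\psi_r$ to both sides. This gives
\begin{equation}\label{Y}
r^{a-N}M(r)\asymp\int_{\R^N}f\psi_r\,dx .
\end{equation}
The right side increases as $r$ decreases, so $M(\lambda r)\ge c\lambda^{N-a}M(r)$ for $\lambda\le1$. By \eqref{leg},
\begin{equation}\label{Ql}
Q(t)\ge c\lambda^{N-a}M(r)-\lambda^Nt|B_r|.
\end{equation}
Taking $r=R$ and $\lambda$ small gives $Q(t_A)\asymp A$.

We claim that
\begin{equation}\label{pt}
M(r)\asymp r^NV(r)+r^{N+2s}g(V(r))\quad\text{for }r\le R/2 .
\end{equation}
The lower bound for $M$ follows from the monotonicity of $V$ and from \eqref{Y} at the radius $r/4$. For the upper bound, test the equation with $\varphi=\varphi_1(\cdot/r)$, where $0\le\varphi_1\in C_c^\infty(B_2\setminus\overline B_1)$ is fixed and nonzero. In $B_r$ we have $-\CL\varphi=K*\varphi\ge cr^{-2s}$. Hence
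\[
cr^{-2s}M(r)\le\int g(V)\varphi+\int_{|x|>r}V\CL\varphi\le Cr^Ng(V(r))+Cr^{N-2s}V(r).
\]
This proves \eqref{pt}. Since $M(r)\ge cAr^{N-a}$, it also shows that $V$ is unbounded.

For $t\ge t_A$, write $\{V>t\}=B_\rho$. Then $0<\rho\le R/2$ and $V(\rho)=t$. By \eqref{leg} and \eqref{Ql} with $r=\rho$, we have $Q(t)\asymp M(\rho)$. So \eqref{pt} gives
\[
\rho^N\asymp\min\{Q/t,(Q/g(t))^\theta\}\asymp t^{-1}Q\,(1+y)^{-\theta}.
\]
Since $-Q'(t)=|B_\rho|$ a.e., we obtain \eqref{Z}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}(iv)}]
We must show that $\mathcal V$ has a largest element exactly when \eqref{KO} holds. By \eqref{Z},
\begin{equation}\label{Zt}
-(Z^{-\theta})'\asymp\min\{t^{-1}Z^{-\theta},\,g(t)^{-\theta}\}.
\end{equation}
If $k_A=0$, integration gives
\begin{equation}\label{up}
Z(t)^{-\theta}\le C\int_t^\infty g^{-\theta}\quad\text{for }t\ge t_A.
\end{equation}
At $t=t_A$ this reads $A^{1-\theta}\le C\int_{C_0A}^\infty g^{-\theta}$. So \eqref{KO} bounds $A$.

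Conversely, suppose that some $k_A$ is positive. Then $Z$ is bounded, and \eqref{Zt} shows that $\min\{1/t,g^{-\theta}\}$ is integrable at infinity. This function is monotone, so it is $o(1/t)$. It therefore equals $g^{-\theta}$ for large $t$, and \eqref{KO} holds.
\end{proof}

\subsection{Uniqueness of comparable solutions}
Two positive functions of $t$ are \emph{comparable} if their ratio is bounded above and below by positive constants for large $t$. Let $\mathcal V_\infty$ be the set of elements of $\mathcal V$ with infinite charge. The next argument is a variant of a device of Marcus and V\'eron \cite{MV}, with dilations in place of convexity.

\begin{lemma}\label{uniq}
Assume \eqref{J}. If the functions $Z_A$ with $V_A\in\mathcal V_\infty$ are mutually comparable, then $\mathcal V_\infty$ has at most one element.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $U\in\mathcal V_\infty$, and let $v_\ell\in\mathcal V$ have charge $\ell<\infty$. As $\ell\to\infty$, the $v_\ell$ increase to some $V\in\mathcal V_\infty$ with $V\le U$. By comparability and \eqref{leg} with $t=V(r)$, we have $S_r(U)\le CS_r(V)$ for small $r$. So \eqref{grow} and Proposition \ref{CP}(ii) give $U\le V^\lambda$ for small $\lambda$.

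Let $\alpha\le1$ be the largest number with $U\le V^\alpha$, and suppose $\alpha<1$. Fix $\e>0$ with $(1+\e)\alpha^{2s}<1$. For $\lambda>\alpha$ close to $\alpha$, put $X=V^\alpha-V^\lambda$ and $Y=\e(V^\lambda-v_\ell^\lambda)$. Then
\[
\CL(V^\lambda+Y)\ge-(1+\e)\lambda^{2s}g(V^\lambda)\ge-g(V^\lambda+Y).
\]
Thus $U-V^\lambda-Y$ belongs to $\K(B,0)$, and it is at most $X-Y$. Since $V$ has infinite charge, $S_r(Y)=(\e+o(1))S_r(V^\lambda)$. By \eqref{S}, \eqref{cont} and Proposition \ref{CP}(ii), $U\le V^\lambda+Y$ for some $\lambda>\alpha$ independent of $\ell$. Letting $\ell\to\infty$ gives $U\le V^\lambda$, a contradiction. Hence $U=V$.
\end{proof}

\subsection{Reduction to the ODE}
Put $\Psi(y)=\kappa(1+y)^{-\theta}$. Equation \eqref{ODE} reads $t(\ln\zeta)'=\Psi(\gamma/\zeta)$. The right side is bounded and Lipschitz in $\ln\zeta$, so the solutions are global and totally ordered.

\begin{lemma}\label{shadow}
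Let $\mu>\mu_0$ and let $C_0$ be large. If $T\ge t_A$ and $\zeta$ solves \eqref{ODE} with $\zeta(T)=Z_A(T)$, then $\zeta\asymp Z_A$ on $[t_A,T]$. Moreover, if $k_A=0$, then $\ell(V_A)=\infty$ if and only if $Z_A(t)=o(t^\kappa)$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Estimate \eqref{Z} does not give the exact rate $\kappa$ when $y$ is small. We build a second function that does, and then glue the two.

\smallskip
\noindent\textbf{Step 1.} Put $F(r)=\int_{|x|>r}f\Gamma$, with $f$ as in \eqref{Y}. By Lemma \ref{test} and \eqref{Y} at the radii $r$ and $r/2$, we have $F(r)\asymp r^{a-N}M(r)$. Define $r=r(t)$ by $r^{-a}F(r)=t$, and set
\[
W(t)=(tr^N)^{-2s/N}=t^\kappa F(r)^{-2s/a}.
\]
For $t/A$ large we have $r\le R/2$, and \eqref{pt} gives
\begin{equation}\label{Vt}
V(r)+r^{2s}g(V(r))\asymp r^{-N}M(r)\asymp t .
\end{equation}
By \eqref{leg}, $Q(Ct)\le M(r)\le2Q(ct)$. Since $Q(2t)\asymp Q(t)$ by \eqref{Z}, we get $W\asymp Z$. The last assertion of the lemma follows, because $\ell(V)=\infty$ means $F(0+)=\infty$.

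The quantity $\eta=-rF'/F=|\partial B_1|\,r^{2s}g(V(r))/t$ is bounded by \eqref{Vt}, and
\[
\frac{tW'}W=\kappa-\frac{2s}a\,\frac\eta{a+\eta}.
\]
By \eqref{Vt}, there is a constant $L$ such that $V(r)\le Lt$, and such that $V(r)\ge t/L$ or $\eta\ge c$. Since $r^{2s}/t=t^{-p_0}/W$, it follows that
\[
c\min\{1,y(t/L)\}\le\eta\le Cy(Lt).
\]
Put $\Lambda=\ln Z$. Let $\Lambda_\pm(t)$ be $\ln W(L^{\pm1}t)$ plus constants, chosen so that $0\le\pm(\Lambda_\pm-\Lambda)\le C$. Enlarge $C_0$ if necessary. With a dot denoting $t\,d/dt$, we have for $t\ge t_A$
\[
\dot\Lambda\asymp(1+y)^{-\theta},\qquad\dot\Lambda_+\le\kappa-c\min\{1,y\},\qquad\dot\Lambda_-\ge\kappa-Cy .
\]

\smallskip
\noindent\textbf{Step 2.} For $0<L_1<L_2$, let $\chi(y)$ be the continuous function equal to $1$ for $y\le L_1$, equal to $0$ for $y\ge L_2$, and affine in $\ln y$ in between. By \eqref{Z} and the monotonicity of $g$, the function $t^Cy(t)$ is nondecreasing. So $\chi\circ y$ is continuous and locally of bounded variation. In the sense of measures,
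\[
(\chi\circ y)^{\textstyle\cdot}\le\frac{C}{\ln(L_2/L_1)}\,\1_{\{L_1\le y\le L_2\}} .
\]
Put $\Sigma_\pm=\Lambda+\chi(y)(\Lambda_\pm-\Lambda)$, with a separate choice of $L_1,L_2$ for each sign.

For $\Sigma_+$, take $L_1\ge1$ so large that $\dot\Lambda\le\kappa/2$ when $y\ge L_1$. Then take $L_2/L_1$ large. We obtain $\dot\Sigma_+\le\kappa-c\min\{1,y\}$ for $y\le L_2$, and $\dot\Sigma_+\le\min\{\kappa/2,Cy^{-\theta}\}$ for $y>L_2$.

For $\Sigma_-$, take $L_2\le1$ so small that $\kappa-CL_2\ge\kappa/2$. Then take $L_2/L_1$ large. We obtain $\dot\Sigma_-\ge\kappa-Cy$ for $y<L_1$, and $\dot\Sigma_-\ge c(1+y)^{-\theta}$ for $y\ge L_1$.

Consequently, for a small constant $\e>0$,
\[
\dot\Sigma_+\le\Psi(\e y),\qquad\dot\Sigma_-\ge\Psi(y/\e).
\]
Since $\Psi$ is decreasing, $\zeta_+=\e^{-1}e^{\Sigma_+}\ge Z/\e$ is a subsolution of \eqref{ODE}, and $\zeta_-=\e e^{\Sigma_-}\le\e Z$ is a supersolution. We have $\zeta_-\le\zeta\le\zeta_+$ at $T$. Comparison backwards in $t$ extends this to $[t_A,T]$. Finally, $\zeta_\pm\asymp Z$.
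\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
\textbf{Step 1.} \emph{Each $Z_A$ is comparable to a solution of \eqref{ODE}, and conversely.} The first assertion follows by letting $T\to\infty$ along a subsequence in Lemma \ref{shadow}.

Conversely, let $\zeta$ be a solution and let $T$ be large. The number $Z_A(T)$ is continuous in $A$ and tends to $\infty$ as $A\to0$. At $A=T/C_0$ it is of order $T^{-2s/N}$, hence smaller than $\zeta(T)$. So $Z_{A_T}(T)=\zeta(T)$ for some $A_T<T/C_0$. By Lemmas \ref{level} and \ref{shadow}, $A_T^{2s/N}\zeta(C_0A_T)\asymp1$. As $\zeta$ is increasing, $A_T$ stays in a compact subset of $(0,\infty)$. Any limit point $A$ satisfies $Z_A\asymp\zeta$ on $(t_A,\infty)$.

\smallskip
\noindent\textbf{Step 2.} \emph{Comparable elements of $\CZ$ are equal.} Suppose that $\zeta_1<\zeta_2$ are comparable elements of $\CZ$, and put $y=\gamma/\zeta_1$. The ratio $\zeta_2/\zeta_1$ is nondecreasing, so $t(\ln(\zeta_2/\zeta_1))'\ge c\min\{y,y^{-\theta}\}$ for $t\ge1$. Hence
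\[
\int_1^\infty\min\{y,y^{-\theta}\}\,\frac{dt}t<\infty .
\]
Since $t^{p_1}y$ is nondecreasing, each descent of $y$ from $2$ to $1$ contributes at least a fixed amount to this integral. Thus either $y\ge1$ for all large $t$, or $y\le2$ for all large $t$. In the first case \eqref{ODE} shows that $\zeta_1$ is bounded. In the second it shows that $\zeta_1\ge ct^\kappa$. Both contradict $\zeta_1\in\CZ$.

\smallskip
\noindent\textbf{Step 3.} \emph{Proof of (i).} Both $\mathcal V_\infty$ and $\CZ$ are parametrized by intervals. By Step 1 and Lemma \ref{shadow}, they correspond to each other up to comparability. So one is empty exactly when the other is. If $\mathcal V_\infty$ is a single point, so is $\CZ$, by Step 2.

If $\CZ$ is a single point, any larger solution of \eqref{ODE} is comparable to $t^\kappa$. Then $\mathcal V$ has an element of finite positive charge, so \eqref{J} holds. Lemma \ref{uniq} shows that $\mathcal V_\infty$ is a single point.

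\smallskip
\noindent\textbf{Step 4.} \emph{Proof of (ii).} By Step 1, $\CS\ne\{u_0\}$ if and only if \eqref{ODE} has an unbounded solution. For $H$ as in the theorem, put $\alpha=tH'/H\in[0,1]$. The integral in \eqref{crit} equals $\int_1^\infty\alpha^{1+p_0}\gamma H^{-\kappa}\,dt/t$. For a solution $\zeta$, with $y=\gamma/\zeta$, we have
\begin{equation}\label{dual}
t(\zeta H^{-\kappa})'=\zeta H^{-\kappa}\big(\Psi(y)-\kappa\alpha\big).
\end{equation}

Assume \eqref{crit}. We have
\[
(1+y)^{-\theta}\ge\alpha(1+\alpha^{p_0}y)^{-\theta}\ge\alpha-\alpha^{1+p_0}y ,
\]
so the right side of \eqref{dual} is at least $-\kappa\alpha^{1+p_0}\gamma H^{-\kappa}$. If $\zeta(1)$ is large, it follows that $\zeta\ge H^\kappa$. Thus $\zeta$ is unbounded.

Conversely, let $\zeta$ be unbounded. Define $\alpha$ by $\kappa\alpha=\Psi(y)-y\Psi'(y)$, and put $H(t)=\exp\int_1^t\alpha(t')\,dt'/t'$. The convexity of $\Psi$ gives $\alpha\le1$. Also $(1+y)^{-\theta}\le\alpha\le2(1+y)^{-\theta}$, so $H$ is unbounded. The right side of \eqref{dual} now equals
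\[
-\kappa\theta(1+y)^{-1-\theta}\gamma H^{-\kappa}\le-c\,\alpha^{1+p_0}\gamma H^{-\kappa}.
\]
Integration gives \eqref{crit}.

\smallskip
\noindent\textbf{Step 5.} \emph{Proof of (iii).} Fix $L\ge2$ with $L^{\kappa-\Psi(1)}\ge2$, and let
\[
g(t)=\sum_{n\ge1}2^{-n}t_n^{p_1-1}(t-t_n/2)^+,\qquad t_1=1,\quad t_{n+1}\ge Lt_n .
\]
This function is convex and satisfies \eqref{J}. It is affine on $[t_n,t_{n+1}/2]$, and $\theta<1$. So we can choose $t_{n+1}$ inductively such that the integral of $g^{-\theta}$ over this interval is at least $1$. Then \eqref{KO} fails, so every $k_A$ vanishes. By Step 1, every solution $\zeta$ is unbounded.

The function $z=t^{-\kappa}\zeta$ is nonincreasing, and $y=g(t)t^{-p_1}/z$. If $z(t_n)\le2^{-n-1}L^{-p_1}$, then $y\ge1$ on $[t_n,Lt_n]$, and so $z(t_{n+1})\le z(t_n)/2$. By induction, every solution with $\zeta(1)\le L^{-p_1}/4$ belongs to $\CZ$. Hence $\CS_\infty$ is a continuum.

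If the factors $2^{-n}$ are omitted, the same construction makes both \eqref{J} and \eqref{KO} fail. By Theorems \ref{T1} and \ref{T2}, $\CS$ is then a half-line and $\CS_\infty=\CS\setminus\{u_0\}$.
\end{proof}

\subsection{Absorption with regular growth}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We first show that $\mathcal V_\infty$ has at most one element.

\smallskip
\noindent\emph{Case (a).} Here \eqref{J} holds. Let $V\in\mathcal V_\infty$, let $t$ be large and write $\{V>t\}=B_\rho$. Suppose that $\rho^{2s}g(t)\le\e t$ with $\e\le1$. The function $\tilde V=V^\rho/t$ solves $\CL\tilde V+\tilde g(\tilde V)=0$ in $B_1^*$, where
\[
\tilde g(b)=\rho^{2s}g(tb)/t\le C\e(1+b)^q\quad\text{for }b\ge0 .
\]
By \eqref{pt}, $\int_{B_1}\tilde V\le C$. Since $\tilde V$ has infinite charge, Proposition \ref{CP}(ii) gives
\[
\tilde V\ge T\Phi^{B_1}-\G_{B_1}[\tilde g(T\Phi^{B_1})]\quad\text{for every }T>0 .
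\]
As $q<p_1$, integration over $B_1$ yields $C\ge cT-C_T\e$. This is false if we take $T$ large and then $\e$ small.

Hence $\rho^{2s}g(t)\ge ct$ for large $t$. Since $Q(t)\ge ct\rho^N$, this gives $y\ge c$. By \eqref{Z}, $Z^{-\theta}\asymp\int_t^\infty g^{-\theta}$ for large $t$, and Lemma \ref{uniq} applies.

\smallskip
\noindent\emph{Case (b).} Let $\zeta\in\CZ$. From \eqref{ODE} and $q\theta>1$ we get $\zeta^{-\theta}\le C\int_t^\infty g^{-\theta}\le C\gamma^{-\theta}$ for large $t$. So $\gamma/\zeta$ is bounded there, and $-(t^{-\kappa}\zeta)'\asymp g(t)t^{-1-p_1}$. Thus $\zeta$ is comparable to $t^\kappa\int_t^\infty g(b)b^{-1-p_1}db$. We conclude by Theorem \ref{T3}(i) and Step 2 of its proof.

\smallskip
\noindent\emph{Case (c).} By \eqref{up}, each nonzero $V\in\mathcal V$ satisfies $Q(t)\le Ct^{1-N/a}$ for large $t$. Taking $t=r^{-a}$ in \eqref{leg} gives $M(r)\le Cr^{N-a}$. So $\mathcal V_\infty$ is empty.

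\smallskip
The charge is therefore injective on $\CS$. If \eqref{J} fails, $\CS$ is an interval with at most two points, so $\CS=\{u_0\}$. If \eqref{J} holds, every finite charge occurs. By injectivity, the value $\infty$ then occurs exactly when $\CS$ has a largest element. This is equivalent to \eqref{KO}.

Finally, let $g(t)=|t|^{p-1}t$ with $p_0<p<p_1$. Then $\beta=2s/(p-1)$ lies in $(a,N)$, and $\CL|x|^{-\beta}=-c_p^{p-1}|x|^{-\beta-2s}$ for some $c_p>0$; see \cite{CW}. So $U=c_p|x|^{-\beta}$ solves $\CL U+U^p=0$ in $\R^N\setminus\{0\}$. Proposition \ref{rig}, applied to $U-C\Gamma$ and $U$, gives $V\in\mathcal V_\infty$ with $|U-V|\le C\Gamma$. The stated estimate follows from \eqref{trans}.
\end{proof}

\end{document}
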